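\documentclass{amsart}

\usepackage{amssymb}
\usepackage{times}

\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Gr}{{\mathbb G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dt}[1]{\det\nolimits_{#1}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Proportional projection functions]{Convex bodies with proportional
projection functions: a short proof of the Howard--Hug theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K,K_0\subset\R^n$ be convex bodies, where $K$ has a $C^2$ support
function and $K_0$ is centrally symmetric and of class $C^2_+$. Howard and
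Hug proved that if the $i$-th and the $j$-th projection functions of $K$
are proportional to those of $K_0$, where $i<j$ and $(i,j)$ is neither
$(1,n-1)$ nor $(n-2,n-1)$, then the bodies are homothetic. We give a short
proof of the full theorem. The two constants of proportionality are
compared in a single direction, which is found by maximizing or minimizing
one function, or by the intermediate value theorem. The argument also
covers the two excluded pairs when $K$ has a hyperplane of symmetry.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a {\bi convex body\/} we mean a compact convex subset of $\R^n$ having
interior points. We write $\Gr(n,k)$ for the set of $k$-dimensional linear
subspaces of $\R^n$, $K|L$ for the image of $K$ under orthogonal projection
to $L$, and $V_k$ for $k$-dimensional volume. The {\bi $k$-th projection
function\/} of $K$ sends $L\in\Gr(n,k)$ to $V_k(K|L)$.

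One constant projection function does not force a body to be a ball; see
\cite[Chap.~3]{Gardner}. Nakajima \cite{Nakajima} showed that two do for
smooth bodies in $\R^3$, and Chakerian \cite{Chakerian} obtained a version
for the first two projection functions in which a centrally symmetric body
takes the place of the ball. The subject of this note is the following
theorem of Howard and Hug \cite[Thm~1.1]{HH}. In it, {\bi class $C^2_+$\/}
means that the boundary is a $C^2$ hypersurface with positive principal
curvatures.

\begin{thm}\label{main}
Let $K\subset\R^n$ be a convex body whose support function is $C^2$ away
from the origin, and let $K_0\subset\R^n$ be a centrally symmetric convex
body of class $C^2_+$. Let $1\le i<j\le n-1$, and suppose that for some
$\alpha,\beta>0$,
\begin{equation}\label{hyp}
V_i(K|L)=\alpha V_i(K_0|L),\qquad V_j(K|U)=\beta V_j(K_0|U)
\end{equation}
whenever $L\in\Gr(n,i)$ and $U\in\Gr(n,j)$. If $(i,j)$ is neither $(1,n-1)$
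nor $(n-2,n-1)$, then $K$ is homothetic to $K_0$.
\end{thm}

Our purpose is to prove this simply. Dilate $K$ so that $\alpha=1$. A
standard mixed volume argument reduces the theorem to the assertion
$\beta=1$. Since $\beta$ is a constant, it can be computed from the radii
of curvature of $K$, relative to $K_0$, at any one pair of directions
$\pm u$. For $i=1$ we take $u$ to be an extremum of a partial derivative of
the difference of the support functions. For $i\ge2$ we take $u$ such that
the second smallest radii at $u$ and $-u$ agree. In each case a few lines
of algebra give $\beta=1$.

A plane of symmetry provides a suitable direction at once. This gives the
following extension of \cite[Prop.~1.4]{HH}, where $K$ and $K_0$ are
required to be coaxial bodies of revolution.

\begin{prop}\label{mirror}
If $K$ is invariant under the orthogonal reflection in some hyperplane,
then Theorem~\ref{main} holds for all $1\le i<j\le n-1$.
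\end{prop}

Later work has weakened the smoothness assumptions for some pairs $(i,j)$.
Besides Howard's treatment \cite{Howard} of $(1,2)$, there are results of
Howard and Hug \cite{HH2} for $i=1$ with $j<(n+1)/2$ or $(j,n)=(3,5)$, and
of Hug \cite{Hug} for $j\le n-2$ with $(i,j)\ne(1,n-2)$. For the cases of
Theorem~\ref{main} with $j=n-1$, and for $(1,n-2)$ with $n\ge6$, we know of
no earlier proof other than the one in \cite{HH}.

We close with a comparison to that proof. For $j\le n-2$, its core is a
long case analysis showing that a polynomial system has finitely many
solutions \cite[Lemmas~4.1 and~4.2]{HH}. For $j=n-1$, it uses the
Borsuk--Ulam theorem to find a pair of relative umbilics. The two choices
of $u$ above replace both arguments. In addition, a cofactor identity
replaces the exterior algebra and the Bianchi identity of
\cite[\S3.1]{HH}.

Several ingredients are not new. Lemma~\ref{local} is the first step in the
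proof of \cite[Prop.~3.5]{HH}. The conclusions of Lemma~\ref{diag} are
found in \cite[Lemmas~3.1 and~3.4, proof of Prop.~5.2]{HH}, and only the
diagonalization is proved differently here. Proposition~\ref{equal} follows
from a theorem of Chakerian and Lutwak \cite{CL}, which is quoted in
\cite{HH}; we prove the case needed. The plan of comparing the constants at
one antipodal pair is used in \cite{HH} for $j=n-1$, where the idea of
looking for umbilics is credited to Haab \cite{Haab}. The point here is
that much weaker conditions on the pair suffice, and that the plan then
works in every case. Finally, Lemma~\ref{alg2} is modeled on the first half
of the proof of \cite[Lemma~5.1]{HH}, which requires all the radii at $u$
and $-u$ to match, and the identity $x_R=y_R=\beta$ in the proof of
Lemma~\ref{alg1} appears in \cite[Lemma~2.3]{HH2}.

\section{Preliminaries}

We use three classical facts about convex bodies $M,M_0$ in a Euclidean
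space of dimension $d\ge2$. Let $S(M,\cdot)$ be the {\bi area measure\/} of
$M$ on the unit sphere, and let $w_k>0$ be the {\bi mixed volume\/} of $k$
copies of $M$ and $d-k$ copies of $M_0$. Thus $w_0=V_d(M_0)$ and
$w_d=V_d(M)$.

\begin{enumerate}
\item[(A)] (Aleksandrov's projection theorem \cite[Thm~3.3.2]{Gardner}.) If
$\gamma>0$ and $V_{d-1}(M|H)=\gamma V_{d-1}(M_0|H)$ for all hyperplanes $H$
through the origin, then $S(M,\cdot)$ and $\gamma S(M_0,\cdot)$ have the
same even part.
\item[(B)] (The integral formula for mixed volumes \cite[\S5.1]{Schneider}.)
If $h_{M_0}$ is the support function of $M_0$, then for $t\ge0$,
$$
\frac1d\int h_{M_0}\,dS(M_0+tM,\cdot)=\sum_{k=0}^{d-1}\binom{d-1}{k}w_kt^k .
$$
\item[(C)] (The Aleksandrov--Fenchel and Minkowski inequalities
\cite[Thms~7.3.1 and~7.2.1]{Schneider}.) The sequence
$\log w_0,\dots,\log w_d$ is concave, and $w_1^d=w_0^{d-1}w_d$ holds only
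if $M$ and $M_0$ are homothetic.
\end{enumerate}

From now on $K$ and $K_0$ are bodies as in Theorem~\ref{main}, satisfying
\eqref{hyp} for some $1\le i<j\le n-1$. After translating $K_0$ and
dilating $K$, we assume that
$$
K_0=-K_0\qquad\text{and}\qquad\alpha=1 .
$$
Put $m:=n-1$, and let $h$ and $h_0$ be the support functions of $K$ and
$K_0$, which are positively homogeneous of degree one on $\R^n$. For
$u\in\s^{n-1}$, restrict their Hessians to the $m$-dimensional space
$u^\perp$ to obtain symmetric bilinear forms
$$
A_u:=d^2h(u)\big|_{u^\perp},\qquad G_u:=d^2h_0(u)\big|_{u^\perp}.
$$
The form $A_u$ is positive semidefinite. The form $G_u$ is positive
definite \cite[\S2.5]{Schneider}, and $G_{-u}=G_u$ because $h_0$ is even.
\emph{We equip $u^\perp$ with the inner product $G_u$}; orthonormal bases
of $u^\perp$, and eigenvalues and determinants of forms on it, refer to
this inner product. The eigenvalues of $A_u$ are the {\bi relative radii of
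curvature\/} of $K$. Listed in increasing order, they are continuous
functions of $u$.

For a symmetric bilinear form $A$ on a Euclidean space and a subspace $E$,
let $\dt{E}A$ be the determinant of the matrix of $A|_E$ in an orthonormal
basis of $E$. For numbers $x_1,\dots,x_m$ we write
$x_I:=\prod_{a\in I}x_a$, with $x_\varnothing:=1$.

Let $W\subset\R^n$ be a subspace of dimension at least two. Projecting a
body to $W$ restricts its support function to $W$. Moreover, the area
measure of a body in $W$ with $C^2$ support function has as its density at
$u$ the ordinary determinant of the Hessian on $W\cap u^\perp$
\cite[\S4.2]{Schneider}. Hence $\sigma_W:=S(K_0|W,\cdot)$, formed in $W$,
is even and has a positive continuous density, and for $s,t\ge0$, not both
zero,
\begin{equation}\label{density}
dS\big((sK_0+tK)|W,u\big)=\dt{W\cap u^\perp}(sG_u+tA_u)\,d\sigma_W(u).
\end{equation}

\section{Projections and relative radii of curvature}

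\subsection{Some linear algebra}

\begin{lemma}\label{diag}
Let $A,B$ be positive semidefinite forms on an $m$-dimensional Euclidean
space, and let $2\le k\le m-1$. Suppose that $\dt{E}A+\dt{E}B=2$ for every
$k$-dimensional subspace $E$. Then at least one of $A,B$ is positive
definite, and in some orthonormal basis $A=\diag(x_1,\dots,x_m)$ and
$B=\diag(y_1,\dots,y_m)$ with
\begin{equation}\label{order}
0\le x_1\le\dots\le x_m,\qquad y_1\ge\dots\ge y_m\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If each form had a nonzero null vector, a subspace $E$ containing both
vectors would give $0=2$. By symmetry (reversing the basis at the end if
necessary), let $B$ be positive definite. Choose an orthonormal basis in
which $A$ is diagonal with increasing entries.

Let $F$ be spanned by $k+1$ of the basis vectors, and let $A_F,B_F$ be the
corresponding principal submatrices. For a unit vector $v\in F$, the
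adjugate matrix satisfies
$$
\la\adj(A_F)v,v\ra=\dt{F\cap v^\perp}A,
$$
since both sides equal the $(1,1)$ cofactor in an orthonormal basis of $F$
beginning with $v$. The same holds for $B$, so
$\adj(A_F)+\adj(B_F)=2\id$. Thus $\adj(B_F)=\det(B_F)B_F^{-1}$ is diagonal,
and so is $B_F$. As any two basis vectors lie in such an $F$, the matrix of
$B$ is diagonal.

For $a<b$, take a set $R$ of $k-1$ indices other than $a,b$. Subtracting
the equations $x_I+y_I=2$ for $I=R\cup\{a\}$ and $I=R\cup\{b\}$ gives
$(y_a-y_b)y_R=(x_b-x_a)x_R\ge0$. Hence $y_a\ge y_b$.
\end{proof}

\subsection{The hypothesis at a pair of antipodal points}

\begin{lemma}\label{local}
Let $u\in\s^{n-1}$, and let $E$ be a subspace of $u^\perp$. Then
$$
\dt{E}A_u+\dt{E}A_{-u}=
\begin{cases}
2&\text{if }\dim E=i,\\
2\beta&\text{if }\dim E=j.
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $\gamma=1$ or $\gamma=\beta$, respectively, and put $W:=E+\R u$. For a
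hyperplane $H$ of $W$ we have $(K|W)|H=K|H$, and likewise for $K_0$. By
\eqref{hyp} and (A), the even part of $S(K|W,\cdot)$ is $\gamma\sigma_W$.
Now use \eqref{density} to compare the continuous densities of these two
measures at $u$.
\end{proof}

In particular, if $A_u=\diag(x_1,\dots,x_m)$ and
$A_{-u}=\diag(y_1,\dots,y_m)$ in the same orthonormal basis, then
\begin{equation}\label{poly}
x_I+y_I=2\quad\text{for }|I|=i,\qquad
x_J+y_J=2\beta\quad\text{for }|J|=j .
\end{equation}

\subsection{Two equal projection functions}

\begin{prop}\label{equal}
If $\beta=1$, then $K$ is a translate of $K_0$.
\end{prop}

\begin{proof}
Fix $U\in\Gr(n,j)$, and let $w_0,\dots,w_j$ be the mixed volumes of
$M:=K|U$ and $M_0:=K_0|U$ in $U$. Since $\beta=1$, we have $w_j=w_0$.

For a unit vector $u\in U$, let $c(u)$ be the coefficient of $t^i$ in
$\dt{U\cap u^\perp}(G_u+tA_u)$. It is the sum of the $\binom{j-1}{i}$
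principal minors of order $i$ of $A_u$ in any orthonormal basis of
$U\cap u^\perp$. Using the same basis for $u$ and $-u$, we get
$c(u)+c(-u)=2\binom{j-1}{i}$ from Lemma~\ref{local}. As $h_0$ and
$\sigma_U$ are even, (B) and \eqref{density} give
$$
\binom{j-1}{i}w_i=\frac1j\int c\,h_0\,d\sigma_U
=\binom{j-1}{i}\frac1j\int h_0\,d\sigma_U=\binom{j-1}{i}w_0 .
$$
So $w_0=w_i=w_j$ with $0<i<j$, and the concave sequence $\log w_k$ must be
constant. By (C), $M$ and $M_0$ are homothetic, and having equal volumes
they are translates. Thus $h-h_0$ is linear on every $U\in\Gr(n,j)$. Since
$j\ge2$, any two vectors lie in such a $U$, and so $h-h_0$ is linear on
$\R^n$.
\end{proof}

The pairs allowed in Theorem~\ref{main} satisfy either $i=1$ and
$j\le n-2$, or $2\le i\le n-3$. It remains to show that $\beta=1$ in these
two situations.

\section{The cases $1=i<j\le n-2$}

\subsection{Polynomial relations}

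\begin{lemma}\label{alg1}
Let $2\le j\le m-1$ and $\beta>0$. Let $x_1,\dots,x_m\in[0,2]$ and
$y_a:=2-x_a$, and suppose that $x_J+y_J=2\beta$ whenever $|J|=j$. If
$x_m=1$, then $\beta=1$.
\end{lemma}

\begin{proof}
Put $J:=\{1,\dots,j\}$ and $N:=\{a\in J:x_a\ne1\}$. If $N$ is empty, then
$2\beta=x_J+y_J=2$. Otherwise let $a\in N$ and $R:=J\setminus\{a\}$. The
equations for $R\cup\{m\}$ and for $J$ read
$$
x_R+y_R=2\beta,\qquad x_ax_R+(2-x_a)y_R=2\beta .
$$
Their difference is $(x_a-1)(x_R-y_R)=0$, so $x_R=y_R=\beta$. It follows
that $x_a=x_J/\beta$ has the same value $x$ for all $a\in N$. With
$r:=|N|-1$, the equalities $x_R=y_R=\beta$ become $x^r=(2-x)^r=\beta$.
Since $x$ and $2-x$ are distinct and nonnegative, $r=0$ and $\beta=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $i=1$}
The bodies have equal widths, that is, $h(z)+h(-z)=2h_0(z)$ for
$z\in\R^n$. Hence $A_u+A_{-u}=2G_u$ for all $u$, and $q:=h-h_0$ is odd.

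Fix $e\in\s^{n-1}$. The function $f:=\la\grad q,e\ra$ on
$\R^n\setminus\{0\}$ is $C^1$, even, and homogeneous of degree zero. Since
$f(e)=f(-e)$, it attains its maximum or its minimum at a unit vector
$u\ne\pm e$. There
$$
d^2q(u)e=\grad f(u)=0 .
$$
By homogeneity also $d^2q(u)u=0$. So the nonzero vector
$e-\la e,u\ra u\in u^\perp$ lies in the kernel of $A_u-G_u$, and $1$ is an
eigenvalue of $A_u$.

Choose an orthonormal basis in which $A_u=\diag(x_1,\dots,x_m)$ with
$x_m=1$. In this basis $A_{-u}=\diag(2-x_1,\dots,2-x_m)$, and both forms
are positive semidefinite. By \eqref{poly} and Lemma~\ref{alg1} we have
$\beta=1$, and Proposition~\ref{equal} applies. \qed

\section{The cases $2\le i\le n-3$}

\subsection{Polynomial relations}

\begin{lemma}\label{alg2}
Let $2\le i\le m-2$. Let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be ordered as
in \eqref{order}, and suppose that $x_I+y_I=2$ whenever $|I|=i$. If
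$x_2=y_{m-1}>0$, then $x_a=y_a=1$ for $2\le a\le m-1$.
\end{lemma}

\begin{proof}
Put $s:=x_2=y_{m-1}$ and $R:=\{3,\dots,i\}$, which is empty if $i=2$. Add
the equations for $R\cup\{1,2\}$ and $R\cup\{m-1,m\}$, and subtract those
for $R\cup\{1,m-1\}$ and $R\cup\{2,m\}$. The result is
$$
x_R(x_m-x_1)(x_{m-1}-x_2)+y_R(y_1-y_m)(y_2-y_{m-1})=0 .
$$
By \eqref{order}, the left side is at least
$s^{i-2}\big((x_{m-1}-x_2)^2+(y_2-y_{m-1})^2\big)$. Hence $x_a=y_a=s$ for
$2\le a\le m-1$. The equation for $I=\{2,\dots,i+1\}$ now gives $s=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $i\ge2$}
Let $\lambda(u)$ be the second smallest eigenvalue of $A_u$, counted with
multiplicity. The continuous function $\lambda(u)-\lambda(-u)$ is odd on
the connected set $\s^{n-1}$, so it vanishes at some $u$.

By Lemma~\ref{local} we may apply Lemma~\ref{diag} to $A_u$ and $A_{-u}$
with $k=i$. Then $x_2=\lambda(u)=\lambda(-u)=y_{m-1}$, and this number is
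positive because one of the two forms is definite. By \eqref{poly} and
Lemma~\ref{alg2}, $x_a=y_a=1$ for $2\le a\le m-1$. Consequently
$$
x_I+y_I=x_1x_m+y_1y_m
$$
for every index set $I$ containing $1$ and $m$, whatever its size. Taking
$|I|=i$ and then $|I|=j$, we get $2=2\beta$ from \eqref{poly}.
Proposition~\ref{equal} completes the proof. \qed

\section{Bodies with a hyperplane of symmetry}

\begin{proof}[Proof of Proposition~\ref{mirror}]
Translate $K$ so that the hyperplane is $u^\perp$ for some $u\in\s^{n-1}$.
The reflection preserves $h$, sends $u$ to $-u$, and fixes $u^\perp$
pointwise. Hence $A_u=A_{-u}$. By \eqref{poly}, the eigenvalues of this
form satisfy $x_I=1$ for $|I|=i$ and $x_J=\beta$ for $|J|=j$. In particular
they are positive. Since $i\le m-1$, comparing sets $I$ that differ in one
index shows that they are all equal, and hence equal to $1$. Thus
$\beta=1$, and Proposition~\ref{equal} applies.
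\end{proof}

\end{document}
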